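\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}

\title[A short proof of preservation for pairs of fields]{A short proof of the preservation theorem for algebraically closed fields with a distinguished subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
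Let $F$ be a subfield, possibly with extra structure, of an algebraically closed field $K$. By a theorem of d'Elb\'ee, Kaplan and Neuhauser, the pair $(K,F)$ inherits NSOP$_1$, simplicity, $\lambda$-stability and NIP from $F$. We derive this directly from the definitions, using transcendence bases, Hilbert's basis theorem and one diagonal argument. No quantifier elimination, independence relation, indiscernibles or reduction to one variable is needed. The proof also works with a strongly minimal structure in place of $K$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Placing a field $F$ inside an algebraically closed field $K$ makes its Galois theory visible to first-order logic: the pair $(K,F)$ interprets the complete system of the absolute Galois group of $F$ \cite{Cha02}. It is therefore useful to know that the pair is as tame as $F$. Following Robinson's work on pairs of algebraically closed fields \cite{Rob59}, Keisler \cite{Kei64} showed that when $[K:F]$ is infinite, the theory of the pair depends only on $T=\Th(F)$. Allowing extra structure on $F$, d'Elb\'ee, Kaplan and Neuhauser called this theory $\ACF_T$ and proved the following.

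\begin{theorem*}[{\cite[Section 5]{DKN}}]
Let $T$ be a complete theory of fields, in any language containing the language of rings. If $T$ is NSOP$_1$, simple, $\lambda$-stable or NIP, then $\ACF_T$ has the same property. In particular, stability, superstability and $\omega$-stability pass from $T$ to $\ACF_T$.
\end{theorem*}

For NSOP$_1$ and simplicity, their proof amalgamates linearly disjoint fields along coheir sequences and relies on the theory of Kim-independence. For $\lambda$-stability they count types, and for NIP they reduce to one variable and shrink an indiscernible sequence. Ahn, Kim, Lee and Lee \cite[Section 6]{AKLL} adapted the last argument to NTP$_1$, NTP$_2$ and NATP, using indiscernible trees and arrays. Recently Kim \cite[Section 8]{Kim26} gave a uniform treatment of a large class of dividing lines, including stability, simplicity, NIP, NTP$_1$ and several that are not considered here. It rests on the modeling property for generalized indiscernibles and on an ``$n$-variable theorem'', which provides witnesses of full algebraic dimension. The results on NTP$_1$ recover the NSOP$_1$ case through Mutchnik's theorem that the two classes coincide \cite{Mut22}.

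The purpose of this paper is to prove the whole theorem without these tools (Theorems \ref{nsop1}, \ref{stable} and \ref{nip}). Given a system of polynomial equations $\theta(x,u)$, we send a set $X$ definable in the pair to
\[
X^\theta=\{e\in F^{|u|} : \emptyset\neq\theta(K,e)\subseteq X\}.
\]
This set is definable in $F$, and the operation visibly preserves inconsistency. It need not preserve consistency. However, over a countable set of parameters, countably many systems $\theta$ account for all types (Lemma \ref{types}). Given a tree of definable sets, one $\theta$ must then preserve the consistency of all branches through some node (Proposition \ref{trees}). The part of a witness to SOP$_1$, the tree property or IP that lies above a node is again a witness, and the theorem follows.

Several ingredients have earlier sources. Lemma \ref{embedded}, and the idea of proving it by lifting automorphisms, are in \cite[Section 5.3]{DKN}; we include a direct proof. Lemma \ref{types} refines the division into transcendental and algebraic elements used in \cite{DKN,AKLL,Kim26}, and our count of types is a shortened form of the one in \cite{DKN}. The diagonal argument is the usual proof of the Baire category theorem. What appears to be new is its combination with the operation $X\mapsto X^\theta$, which lets us use a witness as it is given. The quantifier elimination and the description of Kim-independence in \cite{DKN} are separate results, which we neither use nor reprove.

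Section \ref{applications} contains three applications:
\begin{enumerate}
\item NTP$_2$ and NSOP are preserved as well.
\item We recover the corollary of \cite{DKN} that a PAC field is NSOP$_1$ exactly when the complete system of its Galois group is.
\item The theorem holds for a predicate in a strongly minimal structure. For these preservation results, this answers the last question of \cite{DKN}.
\end{enumerate}

\section{Preliminaries}

Apart from compactness and Hilbert's basis theorem, the proof uses only the two textbook facts recorded in this section.

\begin{notation}
Tuples are finite. For a field $E$ and a set or tuple $A$ in an extension of $E$, we write $E[A]$ and $E(A)$ for the ring and the field that they generate. For a tuple $a$, let $I(a/E)$ be the ideal of polynomials over $E$ vanishing at $a$. For sequences, $\mu\unlhd\nu$ means that $\mu$ is an initial segment of $\nu$, and $\mu\nu$ is the concatenation.
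\end{notation}

\subsection{Automorphisms}

\begin{fact}[Steinitz]\label{steinitz}
Let $E$ be a subfield of an algebraically closed field $K$.
\begin{enumerate}
\item Every automorphism of $E$ extends to an automorphism of $K$.
\item If $a,a'$ are tuples in $K$ with $I(a/E)=I(a'/E)$, then some automorphism of $K$ fixes $E$ pointwise and sends $a$ to $a'$.
\end{enumerate}
\end{fact}

Indeed, in (2) the fields $E(a)$ and $E(a')$ are isomorphic over $E$, and $K$ has the same transcendence degree over both because the tuples are finite. In either part one extends first to a transcendence basis and then to the algebraic closure.

\begin{fact}[{\cite[Section 10.4]{Hod93}}]\label{special}
For every cardinal $\kappa$, every structure has an elementary extension which, together with each of its relativized reducts, is $\kappa$-saturated and strongly $\kappa$-homogeneous.
\end{fact}

Here a relativized reduct is a reduct restricted to a unary predicate that defines a substructure of it. Any special model whose cardinality has large enough cofinality will do, so no set-theoretic hypothesis is involved.

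\subsection{Dividing lines}

We recall the usual definitions, phrased in terms of sets. Work in a sufficiently saturated model $M$ of a complete theory. Definable sets may use parameters, and an \emph{instance} of $\phi(x,y)$ is a set $\phi(M,b)$.

\begin{definition}
Let $N$ be $2$ or $\omega$. A \emph{tree} is a family $(X_\nu)_{\nu\in N^{<\omega}}$ of definable subsets of some $M^m$ such that $\bigcap_{\mu\unlhd\nu}X_\mu\neq\emptyset$ for every $\nu$. A formula $\phi(x,y)$ has:
\begin{itemize}
\item \emph{SOP$_1$} if there is a tree $(X_\nu)_{\nu\in 2^{<\omega}}$ of its instances such that $X_{\nu1}\cap X_\mu=\emptyset$ whenever $\nu0\unlhd\mu$;
\item the \emph{tree property} if there are $k\geq 2$ and a tree $(X_\nu)_{\nu\in\omega^{<\omega}}$ of its instances such that $X_{\nu i_1}\cap\dots\cap X_{\nu i_k}=\emptyset$ for all $\nu$ and $i_1<\dots<i_k$;
\item \emph{IP} if it has instances $(X_n)_{n<\omega}$ such that $\bigcap_{n\in J}X_n\setminus\bigcup_{n\in J'}X_n\neq\emptyset$ for all disjoint finite $J,J'\subseteq\omega$.
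\end{itemize}
The theory is \emph{NSOP$_1$}, \emph{simple} or \emph{NIP} if no formula has the respective property. For an infinite cardinal $\lambda$, it is \emph{$\lambda$-stable} if there are at most $\lambda$ types of tuples over each set of size at most $\lambda$. It is \emph{stable} if this holds for some $\lambda$, and \emph{superstable} if it holds for all large $\lambda$.
\end{definition}

\section{Basic properties of \texorpdfstring{$\ACF_T$}{ACFT}}\label{basic}

\begin{definition}
Let $T$ be a complete theory of fields in a language $L$ containing the language of rings, and let $L^P=L\cup\{P\}$. A model of $\ACF_T$ is an algebraically closed field in which $P$ names a subfield, over which it has infinite degree, and $P$ is an $L$-structure satisfying $T$. On tuples not contained in $P$, the relations of $L$ are false and the functions other than the ring operations take the value $0$.
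\end{definition}

Fix any model of $\ACF_T$, and let $\M$ be an elementary extension as in Fact \ref{special}, with $\kappa$ greater than $|L|+\aleph_0$ and than any $\lambda$ under discussion. Write $P$ for the $L$-structure $P(\M)$, and $\tp_L$ for types computed in it. We prove the theorem for $\Th(\M)$, hence for every completion of $\ACF_T$. So we do not need to know that $\ACF_T$ is complete. The axiom on the degree will not be used either.

By the definition, \emph{a field automorphism of $\M$ that restricts to an $L$-automorphism of $P$ is an $L^P$-automorphism}. In particular, a field automorphism that fixes the field $P(B)$ pointwise preserves all $B$-definable sets.

\subsection{The induced structure}

\begin{lemma}\label{embedded}
\leavevmode
\begin{enumerate}
\item For every tuple $b$ in $\M$ there is a tuple $d$ in $P$ such that every $b$-definable subset of a power of $P$ is definable over $d$ in the $L$-structure $P$.
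\item For every $L^P$-formula $\chi(u,y)$, the sets $\chi(\M,b)\cap P^{|u|}$ are all instances, in $P$, of one $L$-formula.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d$ list the coefficients of finitely many generators of $I(b/P)$, and let $Y\subseteq P^n$ be $b$-definable. Let $\sigma$ be an $L$-automorphism of $P$ fixing $d$. Acting on coefficients, $\sigma$ maps $I(b/P)$ onto itself, so it extends to an automorphism of $P[b]\cong P[y]/I(b/P)$ fixing $b$. This extends to $P(b)$, and to $\M$ by Fact \ref{steinitz}(1). The result is an $L^P$-automorphism fixing $b$, so $\sigma(Y)=Y$.

Since $P$ is strongly homogeneous, $Y$ therefore contains all realizations in $P$ of $\tp_L(e/d)$ whenever $e\in Y$. By saturation of $\M$, each such type contains a formula defining a subset of $Y$, and finitely many of these subsets cover $Y$.

(2) By (1), every $b$ satisfies
\[
\exists z\in P\ \forall u\in P\ \bigl(\chi(u,b)\leftrightarrow\psi^P(u,z)\bigr)
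\]
for some $L$-formula $\psi$, where $\psi^P$ is its relativization to $P$. By saturation, finitely many formulas $\psi_1,\dots,\psi_k$ suffice for all $b$. Take $\bigvee_{i=1}^k(w_i=w_0\wedge\psi_i(u,z_i))$, with the $w_i$ and $z_i$ as parameter variables.
\end{proof}

\subsection{Moving definable sets into the subfield}

\begin{definition}
For a formula $\theta(x,u)$ with parameters in $\M$ and a definable set $X\subseteq\M^{|x|}$, let
\[
X^\theta=\{e\in P^{|u|}:\emptyset\neq\theta(\M,e)\subseteq X\}.
\]
\end{definition}

\begin{remark}\label{transfer}
Fix $\theta$.
\begin{enumerate}
\item If $X_1\cap\dots\cap X_k=\emptyset$, then $X_1^\theta\cap\dots\cap X_k^\theta=\emptyset$. Indeed, for $e$ in the second intersection, the nonempty set $\theta(\M,e)$ would lie in the first.
\item As $X$ ranges over the instances of one $L^P$-formula $\phi(x,y)$, the sets $X^\theta$ are instances, in $P$, of one $L$-formula. This is Lemma \ref{embedded}(2) for the formula $\exists x\,\theta(x,u)\wedge\forall x\,(\theta(x,u)\to\phi(x,y))$, with the parameters of $\theta$ added to $y$.
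\end{enumerate}
\end{remark}

\begin{lemma}\label{types}
For every $B\subseteq\M$ there is $C\supseteq B$, with $|C|\leq|B|+\aleph_0$, that has the following property. For every tuple $a$ in $\M$ there are a ring formula $\theta(x,u)$ over $C$ and a tuple $e$ in $P$ such that
\[
a\in X\iff e\in X^\theta\qquad\text{for all $B$-definable }X\subseteq\M^{|a|}.
\]
\end{lemma}

\begin{proof}
Take a transcendence basis of $\M$ over $P(B)$. Let $S$ be a countably infinite subset of it, or all of it if it is finite. Put $C=B\cup S$ and $E=P(C)$.

Given $a$, choose a maximal subtuple that is algebraically independent over $P(B)$. Its length is at most $|S|$, so by Fact \ref{steinitz}(2) some automorphism fixing $P(B)$ pointwise sends it into $S$. This automorphism preserves $B$-definable sets, so we may assume that $a$ is algebraic over $E$.

Now $E[a]$ is a field, so $I(a/E)$ is a maximal ideal. Choose finitely many generators and clear denominators, so that their coefficients lie in $P[C]$. They then have the form $g_1(x,e),\dots,g_r(x,e)$, where $e$ is a tuple in $P$ and the $g_j(x,u)$ are polynomials over the ring generated by $C$. Let $\theta(x,u)$ be $\bigwedge_j g_j(x,u)=0$.

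The set $\theta(\M,e)$ contains $a$. If it contains $a'$, then $I(a'/E)\supseteq I(a/E)$, and equality holds by maximality. By Fact \ref{steinitz}(2), $a$ and $a'$ lie in the same $B$-definable sets. So for $B$-definable $X$, we have $a\in X$ if and only if $\theta(\M,e)\subseteq X$.
\end{proof}

\section{Classification}\label{classification}

\subsection{Trees}

\begin{proposition}\label{trees}
For every tree $(X_\nu)_{\nu\in N^{<\omega}}$ in $\M$ there are a formula $\theta$ and a node $\rho$ such that $(X^\theta_{\rho\nu})_{\nu\in N^{<\omega}}$ is a tree in $P$.
\end{proposition}

\begin{proof}
Choose a countable set $B$ over which all the $X_\nu$ are defined, and let $C$ be as in Lemma \ref{types}. List as $\theta_0,\theta_1,\dots$ the ring formulas $\theta(x,u)$ over $C$, where $x$ is the tuple of variables of the $X_\nu$ and $u$ has any length. Each $X_\nu^{\theta_n}$ is definable in $P$ by Remark \ref{transfer}(2).

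Suppose that no choice of $\theta$ and $\rho$ works. Let $\rho_0$ be the empty sequence. Given $\rho_n$, the failure of the pair $(\theta_n,\rho_n)$ yields an extension $\rho_{n+1}$ of $\rho_n$, which we may take to be proper, such that
\begin{equation}\label{empty}
\bigcap_{\rho_n\unlhd\mu\unlhd\rho_{n+1}}X_\mu^{\theta_n}=\emptyset.
\end{equation}
Let $\eta=\bigcup_n\rho_n$. By saturation, some $a$ lies in $X_\mu$ for all finite $\mu\unlhd\eta$. By Lemma \ref{types} there are $n$ and $e$ such that $e\in X_\mu^{\theta_n}$ for all these $\mu$. This contradicts \eqref{empty}.
\end{proof}

\subsection{\texorpdfstring{NSOP$_1$}{NSOP1}, simplicity}

\begin{theorem}\label{nsop1}
Each of NSOP$_1$ and simplicity passes from $T$ to $\ACF_T$.
\end{theorem}

\begin{proof}
Let $(X_\nu)_\nu$ witness SOP$_1$, or the tree property, in $\M$. Take $\theta$ and $\rho$ from Proposition \ref{trees}. The family $(X_{\rho\nu})_\nu$ still has the empty intersections required by the definition, and by Remark \ref{transfer}(1) so does the tree $(X^\theta_{\rho\nu})_\nu$. By Remark \ref{transfer}(2) this tree consists of instances of one $L$-formula. Hence it witnesses the same property in $P\models T$.
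\end{proof}

\subsection{Stability}

\begin{theorem}\label{stable}
For every infinite $\lambda$, $\lambda$-stability passes from $T$ to $\ACF_T$. Hence so do stability, superstability and $\omega$-stability.
\end{theorem}

\begin{proof}
Let $|B|\leq\lambda$ and take $C$ from Lemma \ref{types}. Applying Lemma \ref{embedded}(1) to each tuple from $C$ gives $D\subseteq P$, with $|D|\leq\lambda$, over which every $C$-definable subset of a power of $P$ is $L$-definable. This applies to $X^\theta$ whenever $X$ is $B$-definable and $\theta$ is over $C$. So for $a$, $\theta$ and $e$ as in Lemma \ref{types}, the pair $(\theta,\tp_L(e/D))$ determines $\tp(a/B)$. There are at most $\lambda$ ring formulas over $C$, so if $T$ is $\lambda$-stable there are at most $\lambda$ such pairs.
\end{proof}

\subsection{NIP}

\begin{theorem}\label{nip}
NIP passes from $T$ to $\ACF_T$.
\end{theorem}

\begin{proof}
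Let $(X_{n,1})_{n<\omega}$ be subsets of $\M^m$ witnessing IP, and let $X_{n,0}$ be the complement of $X_{n,1}$. Then $Z_\emptyset=\M^m$ and $Z_{\nu i}=X_{|\nu|,i}$ define a tree on $2^{<\omega}$. Take $\theta$ and $\rho$ from Proposition \ref{trees}. For every nonempty $\nu\in2^{<\omega}$ we get
\[
\bigcap_{j<|\nu|}X^\theta_{|\rho|+j,\,\nu(j)}\neq\emptyset.
\]
By Remark \ref{transfer}, $X^\theta_{n,0}$ is disjoint from $X^\theta_{n,1}$, and the sets $X^\theta_{n,1}$ are instances of one $L$-formula. So $(X^\theta_{n,1})_{n\geq|\rho|}$ witnesses IP in $P$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Applications}\label{applications}

\subsection{Other dividing lines}

A formula has \emph{TP$_2$} if it has instances $(X_{n,i})_{n,i<\omega}$ such that the sets in each row $n$ are pairwise disjoint and $\bigcap_nX_{n,f(n)}\neq\emptyset$ for all $f\colon\omega\to\omega$. It has the \emph{strict order property} if its instances form arbitrarily long finite chains under strict inclusion. A theory with no such formula is \emph{NTP$_2$} or \emph{NSOP}, respectively. The NTP$_2$ case below is due to \cite{AKLL}.

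\begin{proposition}\label{others}
Each of NTP$_2$ and NSOP passes from $T$ to $\ACF_T$.
\end{proposition}

\begin{proof}
Given a witness $(X_{n,i})$ to TP$_2$ in $\M^m$, apply Proposition \ref{trees} to the tree on $\omega^{<\omega}$ defined by $Z_\emptyset=\M^m$ and $Z_{\nu i}=X_{|\nu|,i}$. By Remark \ref{transfer} and saturation, $(X^\theta_{n,i})_{n\geq|\rho|,\,i<\omega}$ witnesses TP$_2$ in $P$.

If a formula has the strict order property in $\M$, then by compactness it has a strictly increasing chain of instances $(X_q)$ indexed by the rationals in $[0,1]$. Let $[l_\nu,r_\nu]$, for $\nu\in2^{<\omega}$, be the intervals obtained by repeatedly halving $[0,1]$. Apply Proposition \ref{trees} to the tree $Z_\nu=X_{r_\nu}\setminus X_{l_\nu}$. The sets $X_q^\theta$ form a chain of instances of one $L$-formula. For every $\mu\unrhd\rho$ we have $\emptyset\neq Z_\mu^\theta\subseteq X^\theta_{r_\mu}\setminus X^\theta_{l_\mu}$, so this chain is infinite.
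\end{proof}

\subsection{Complete system of a Galois group}

Let $S(G(F))$ be the complete system of the absolute Galois group of a field $F$, that is, the many-sorted structure formed by its quotients by open normal subgroups.

\begin{fact}\label{galois}
\leavevmode
\begin{enumerate}
\item \cite[Proposition 5.5]{Cha02} For every algebraically closed $K\supseteq F$, the pair $(K,F)$ interprets $S(G(F))$.
\item \cite[Corollary 7.2.7]{Ram18} If $F$ is PAC and $\Th(S(G(F)))$ is NSOP$_1$, then so is $\Th(F)$.
\end{enumerate}
\end{fact}

\begin{corollary}[\cite{DKN}]
The theories of a PAC field $F$ and of $S(G(F))$ are either both NSOP$_1$ or both SOP$_1$.
\end{corollary}

\begin{proof}
If $\Th(F)$ is NSOP$_1$, then so is $\Th(S(G(F)))$, by Theorem \ref{nsop1} and Fact \ref{galois}(1). The converse is Fact \ref{galois}(2).
\end{proof}

\subsection{Strongly minimal structures}

For stability, and with no extra structure on the predicate, the following is \cite[Corollary 5.4]{CZ01}.

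\begin{proposition}\label{minimal}
Let $K$ be a strongly minimal structure in a countable language $L_0$. Let $F\subseteq K$ have at least two elements and carry a structure, in a relational language $L$ disjoint from $L_0$, in which the trace of every $\emptyset$-definable set of $K$ is $\emptyset$-definable. Then each of NSOP$_1$, simplicity, $\lambda$-stability, NIP, NTP$_2$ and NSOP passes from $\Th(F)$ to $\Th(K,F)$.
\end{proposition}

\begin{proof}
Choose $\M$ and $P$ as before. Section \ref{classification} and Proposition \ref{others} use the field structure only through Lemmas \ref{embedded} and \ref{types}. So it suffices to prove these two lemmas, with $L_0$-formulas in place of ring formulas.

Using bases for $L_0$-algebraic closure, the proof of Fact \ref{steinitz} gives the following for every $E\subseteq\M$. Each $L_0$-elementary permutation of $E$ extends to an $L_0$-automorphism of $\M$, and tuples with the same $L_0$-type over $E$ are conjugate over $E$.

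In Lemma \ref{embedded}, choose $\delta(y,d)\in\tp_{L_0}(b/P)$ of least Morley rank and, subject to that, least degree. This type consists of the $L_0$-formulas $\gamma$ over $P$ for which $\delta\wedge\neg\gamma$ has smaller rank than $\delta$. An $L$-automorphism $\sigma$ of $P$ fixing $d$ is $L_0$-elementary, so it preserves ranks and therefore fixes the type. Thus $\sigma\cup\mathrm{id}_b$ is an $L_0$-elementary permutation of $P\cup b$, and it extends to $\M$. The rest of the proof is unchanged.

In Lemma \ref{types}, take $S$ from a basis of $\M$ over $P\cup B$, and move $a$ into the algebraic closure of $P\cup C$ as before. Then let $\theta(x,e)$ isolate the algebraic type $\tp_{L_0}(a/P\cup C)$.
\end{proof}

\section{Questions}

The argument moves witnesses from the pair to the subfield, and says nothing about independence.

\begin{question}
Can the description of Kim-independence in \cite{DKN} also be read off from the operation $X\mapsto X^\theta$?
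\end{question}

In Proposition \ref{minimal}, uniqueness of the generic type is what allows one countable set $S$ to serve for all tuples.

\begin{question}
Which other stable structures can replace $K$ in that proposition, for simplicity and NSOP$_1$?
\end{question}

\end{document}
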